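\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\def\P{{\mathbf P}}
\def\X{{\mathcal X}}
\def\Z{{\mathcal Z}}

\begin{document}

\title{A short proof of the existence of Viterbi processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Viterbi alignment of a hidden Markov model (HMM) is a most probable path of hidden states given finitely many observations. Lember and Koloydenko showed that, under mild conditions, these alignments extend to an infinite one. The reason is that certain blocks of observations, called barriers, force the alignment through a prescribed state and occur with positive probability. We give a short proof of their theorem. The barrier is built around a path that maximizes a product of transition weights. One inequality and one exchange of segments then show that every optimal path passes through its midpoint. The same proof works under a weaker hypothesis on the emission densities, which does not involve the transition matrix. It covers, for instance, every irreducible aperiodic HMM with distinct nondegenerate Gaussian emissions.
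\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{C}{onsider} an irreducible aperiodic Markov chain $Y=(Y_t)_{t\ge1}$ on $S=\{1,\ldots,K\}$, $K>1$. Write $\mathbb P=(p_{ij})$ for its transition matrix, and start it from its stationary distribution $\pi$. Each state $l$ carries an \emph{emission distribution} $P_l$ on $\X=\mathbb R^D$, with density $f_l:\X\to[0,\infty)$ relative to a common measure $\lambda$.

\begin{definition}
The pair $(X,Y)$ is a \emph{hidden Markov model} if, given $Y$, the observations $X_1,X_2,\ldots$ are independent and $X_t$ has distribution $P_{Y_t}$.
\end{definition}

The process $X$ is then stationary and ergodic \cite{leroux}. Given observations $x_{1:T}=(x_1,\ldots,x_T)$, a path $y_{1:T}\in S^T$ has likelihood
\[
\Lambda(y_{1:T};x_{1:T})=\pi_{y_1}f_{y_1}(x_1)\prod_{t=2}^Tp_{y_{t-1}y_t}f_{y_t}(x_t).
\]
The maximizers of $\Lambda$ are the \emph{Viterbi alignments}.

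Since a new observation may alter an alignment all the way back to time 1, it is not clear that alignments settle down as $T\to\infty$. They do if the data contain infinitely many \emph{barriers}. These are blocks of observations inside which the alignment must visit a known state at a known time, whatever is observed before or after. The limit, as a function of $X$, is the \emph{Viterbi process}. The difficulty is to show that barriers have positive probability, and this paper does so by a direct comparison of paths.

\subsection{Previous related work and contribution of this work}
Infinite alignments were obtained in special cases by Caliebe and R\"osler \cite{CR} and Caliebe \cite{C}. The general theorem on barriers is due to Lember and Koloydenko, who stated it in \cite[Lemmas 3.1 and 3.2]{AVT} and proved it in \cite{LK}. They treated two-state models separately in \cite{K2}.

The proof in \cite{LK} has seventeen parts. It follows most probable incoming transitions backwards until they close a cycle, repeats this cycle many times, and joins both ends to a distinguished set of states, the cluster, by two auxiliary paths. It then estimates the Viterbi scores along each piece.

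The closest later work is by Lember and Sova \cite{LS}; see also \cite{LS2}. They prove a barrier criterion for pairwise Markov models \cite[Theorem 2.1]{LS}, which asks for many consecutive segments on which a return to one fixed state dominates. They then verify the criterion for HMMs \cite[Corollary 4.1]{LS}, again through most probable incoming transitions. Their result relaxes the cluster condition and gives strong barriers. We adopt both improvements.

From \cite{LK} we keep the shape of the barrier: a long stretch of observations favoring one reference path, between two short stretches that only the cluster can emit. We also keep the reason it works, namely that a geometric penalty eventually exceeds a bounded boundary effect. This turnpike principle is also familiar from products of max-plus matrices \cite{SAD,KSB}.

What is new here is the choice of the reference path. We take \emph{a path from the cluster to the cluster that maximizes a product of transition weights}. Such a path exists because there are finitely many candidates, and we need to know nothing about its form. This removes the cycle, the two auxiliary paths, the score estimates and the need for an intermediate criterion. It also allows arbitrary positive weights in the hypothesis on the densities, where \cite{LK} and \cite[Corollary 4.1]{LS} use the column maxima of $\mathbb P$. For separation we prepend a word to the barrier, as in \cite{LK}, but a single word now serves in all cases.

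\subsection{Organization of the rest of the paper}
Nodes, barriers and the infinite alignment are described in \S\ref{sec:pre}. The results are stated and illustrated in \S\ref{sec:exist}. Their proofs are in \S\ref{sec:proof}, and \S\ref{sec:end} has closing remarks.

\section{Construction}\label{sec:pre}
The notions in this section come from \cite{AVT,LK}, except that strong nodes are understood as in \cite{LS}.

\subsection{Nodes}
Given observations $x_{1:u+r}$ and states $i,j$, let
\begin{align*}
\delta_u(i)&=\max_{y_{1:u}:\,y_u=i}\Lambda(y_{1:u};x_{1:u}),\\
p^{(r)}_{ij}(u)&=\max_{y_{u:u+r}:\,y_u=i}\;p_{y_{u+r}j}\prod_{t=u+1}^{u+r}p_{y_{t-1}y_t}f_{y_t}(x_t).
\end{align*}
Thus $\delta_u(i)p^{(r)}_{ij}(u)$ is the maximum of
\begin{equation}\label{eq:obj}
\Lambda(y_{1:u+r};x_{1:u+r})\,p_{y_{u+r}j}
\end{equation}
over the paths with $y_u=i$.

\begin{definition}
The observation $x_u$ is an \emph{$l$-node of order $r$} if
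\[
\delta_u(l)p^{(r)}_{lj}(u)\ge\delta_u(i)p^{(r)}_{ij}(u)\quad\text{for all }i,j\in S.
\]
The node is \emph{strong} if the inequality is strict whenever $i\ne l$ and the left side is positive.
\end{definition}

Equivalently, $x_u$ is a strong $l$-node of order $r$ if, for each $j$, either \eqref{eq:obj} vanishes for all paths or all its maximizers have $y_u=l$. We use only this form.

\subsection{Piecewise alignment}\label{sec:piece}
Suppose that $x_{1:\infty}$ has strong $l$-nodes of order $r$ at times $u_1<u_2<\cdots$, and that every $x_{1:T}$ admits a path of positive likelihood. Let $y$ be a Viterbi alignment of $x_{1:T}$ with $T>u_i+r$. Then $y_{1:u_i+r}$ maximizes \eqref{eq:obj} for $u=u_i$ and $j=y_{u_i+r+1}$, and the maximum is positive. Hence $y_{u_i}=l$, and likewise at all earlier nodes.

Now choose a best path on $[1,u_1]$ ending in $l$, and a best path from $l$ to $l$ on each $[u_{i-1},u_i]$, breaking ties lexicographically. Join these pieces into $v_{1:\infty}$. Substituting them for the corresponding pieces of $y$ cannot lower the likelihood. Therefore $v_{1:u_i}$ begins a Viterbi alignment of $x_{1:T}$ for every $T>u_i+r$. We call $v_{1:\infty}$ the \emph{infinite Viterbi alignment}.

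\subsection{Barriers}
\begin{definition}
A block in $\X^M$ is a (strong) \emph{$l$-barrier of order $r<M$} if, in every sequence $x_{1:T}$ that ends with this block, $x_{T-r}$ is a (strong) $l$-node of order $r$. A set $B\subset\X^M$ of such barriers is \emph{separated} if there is no sequence in which two blocks from $B$ start at times $h$ and $h+d$ with $1\le d\le r$.
\end{definition}

\section{Existence}\label{sec:exist}
\subsection{Clusters and main results}
We make two assumptions.
\begin{description}
\item[(A1)] There are $w_1,\ldots,w_K>0$ such that, for each $l\in S$,
\[
\lambda\Bigl(\bigl\{x:\ w_lf_l(x)>\max_{i\ne l}w_if_i(x)\bigr\}\Bigr)>0.
\]
\item[(A2)] There is a nonempty $C\subset S$ such that
\[
\lambda\bigl(\{x:\ f_i(x)>0\text{ exactly for }i\in C\}\bigr)>0,
\]
and the matrix $\mathbb Q=(p_{ij})_{i,j\in C}$ has a strictly positive power $\mathbb Q^m$, $m\ge1$.
\end{description}

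\begin{lemma}\label{lem:main}
Under (A1) and (A2) there are integers $M>r\ge0$, a set $B=B_1\times\cdots\times B_M\subset\X^M$, a path $q_{1:M}\in S^M$ and a state $l=q_{M-r}$ such that every element of $B$ is a strong $l$-barrier of order $r$, and
\[
\P(X_{1:M}\in B,\ Y_{1:M}=q_{1:M})>0.
\]
\end{lemma}

\begin{lemma}\label{lem:sep}
In Lemma \ref{lem:main}, the set $B$ can be chosen to be separated.
\end{lemma}

These statements contain the two main lemmas of \cite{LK}, as we now check. Put $p^*_l=\max_jp_{jl}$, which is positive by irreducibility. The first hypothesis of \cite{LK} is that, for every $l$,
\begin{equation}\label{eq:old}
P_l\Bigl(\bigl\{x:\ p^*_lf_l(x)>\max_{i\ne l}p^*_if_i(x)\bigr\}\Bigr)>0.
\end{equation}
This gives (A1) with $w_l=p^*_l$. The second is that $\mathbb Q^m$ is strictly positive for some \emph{cluster} $C$. Here $C$ is a cluster if the set $G=\bigcap_{i\in C}\{f_i>0\}$ satisfies $P_j(G)>0$ for $j\in C$ and $P_j(G)=0$ for $j\notin C$. In that case $\lambda(G)>0$, and each $f_j$ with $j\notin C$ vanishes almost everywhere on $G$. This gives (A2).

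\begin{corollary}
Under (A1) and (A2), almost every realization of $X$ contains infinitely many barriers and has an infinite Viterbi alignment.
\end{corollary}
\begin{IEEEproof}
By Lemma \ref{lem:main} and ergodicity, almost surely $X_{t+1:t+M}\in B$ for infinitely many $t$. Also, almost surely $\Lambda(Y_{1:T};X_{1:T})>0$ for all $T$. So \S\ref{sec:piece} applies.
\end{IEEEproof}

\subsection{Examples}
This subsection shows what the free weights add. It is not used in the proofs.

\begin{example}
Let $K=2$ and $P_1\ne P_2$. Both densities integrate to one, so (A1) holds with $w_1=w_2=1$. If $\lambda(\{f_1f_2>0\})>0$, then (A2) holds with $C=S$. Otherwise it holds with $C=\{i\}$, where $p_{ii}>0$; such an $i$ exists by aperiodicity. Thus the existence of barriers in two-state models, obtained in \cite{K2} by a separate case analysis, follows from Lemma \ref{lem:main}.
\end{example}

\begin{example}
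Let $P_1,P_2,P_3$ be normal with variance 1 and means $-1,0,1$, and let
\[
\mathbb P=\begin{pmatrix}0.8&0.1&0.1\\0.3&0.4&0.3\\0.1&0.1&0.8\end{pmatrix}.
\]
Here $p_1^*=p_3^*=2p_2^*$, while $\max(f_1,f_3)/f_2=e^{|x|-1/2}>1/2$. So \eqref{eq:old} fails for $l=2$. However, (A1) holds with equal weights.
\end{example}

More generally, the weights can be tuned one at a time, much as the cells of a power diagram are given prescribed masses \cite{AHA}.

\begin{proposition}
Suppose that all the densities are strictly positive and that $\lambda(\{f_i=cf_j\})=0$ for all $i\ne j$ and $c>0$. Then (A1) and (A2) hold.
\end{proposition}
\begin{IEEEproof}
For (A2) take $C=S$. For (A1) start with $w_1=1$. Suppose that $w_1,\ldots,w_{k-1}$ have been chosen so that each $w_if_i$, $i<k$, is strictly the largest of these $k-1$ functions on a set of $P_1$-probability at least $\eta>0$. The function $\rho=\max_{i<k}w_if_i/f_k$ takes values in $(0,\infty)$ and has no atoms under $P_1$. Hence some $w_k>0$ satisfies
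\[
0<P_1(\rho<w_k)=P_1(\rho\le w_k)<\eta.
\]
State $k$ dominates on $\{\rho<w_k\}$. Each earlier state still dominates on the part of its set where $\rho>w_k$, which has positive probability. Induction on $k$ gives (A1).
\end{IEEEproof}

The proposition applies to any distinct nondegenerate Gaussian distributions on $\mathbb R^D$. Indeed, $\log(f_i/f_j)$ is then a nonconstant polynomial, so its level sets have Lebesgue measure zero.

\section{Proof of the main result}\label{sec:proof}
\subsection{Proof of Lemma \ref{lem:main}}
Call a path \emph{admissible} if all its transitions have positive probability.

\subsubsection{The sets $\X_i$ and $\Z$}
Put $a_{ij}=p_{ij}/w_j$ and $g_j=w_jf_j$, so that $p_{ij}f_j=a_{ij}g_j$. Fix $\epsilon\in(0,1)$ so small that every nonzero $a_{ij}$ lies in $I=[\epsilon,1/\epsilon]$ and all the sets
\begin{align*}
\X_i&=\bigl\{x:\ \max_{j\ne i}g_j(x)<(1-\epsilon)g_i(x)\bigr\},\quad i\in S,\\
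\Z&=\{x:\ g_i(x)\in I\text{ for }i\in C,\ g_i(x)=0\text{ for }i\notin C\}
\end{align*}
have positive $\lambda$-measure. This is possible because, as $\epsilon\downarrow0$, they increase to the sets in (A1) and (A2). Fix $n\ge1$ with
\begin{equation}\label{eq:n}
(1-\epsilon)^n<\epsilon^{8m+2},
\end{equation}
and let $N=n+m$.

\subsubsection{The reference path and the barrier}
Among all paths $y_{-n:n}\in S^{2n+1}$ with $y_{-n},y_n\in C$, let $s_{-n:n}$ maximize
\[
A(y)=\prod_{t=-n+1}^{n}a_{y_{t-1}y_t}.
\]
Since $\mathbb Q^m$ is strictly positive, $C$ contains admissible paths of every length, so $A(s)>0$. For the same reason, given any $i,j\in C$, we can add $m$ states of $C$ at each end of $s$ to get an admissible path on $[-N,N]$ from $i$ to $j$. We call this an \emph{extension} of $s$. Let
\[
B=\Z^{m+1}\times\X_{s_{-n+1}}\times\cdots\times\X_{s_{n-1}}\times\Z^{m+1},
\]
with coordinates indexed by $-N,\ldots,N$.

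\subsubsection{Optimal paths pass through $s_0$}
Fix $x_{-N:N}\in B$. For a path $y_{-N:N}$, write
\[
W(y)=\prod_{t=-N+1}^{N}a_{y_{t-1}y_t}g_{y_t}(x_t)=A(y)E(y)F(y),
\]
where $E(y)=\prod_{|t|<n}g_{y_t}(x_t)$ and $F(y)$ collects the remaining factors. There are $4m+1$ of these, namely $2m$ values of $a$ and $2m+1$ values of $g$ at points of $\Z$. Each of them is zero or lies in $I$, and they involve only the $y_t$ with $|t|\ge n$.

\smallskip
\noindent\textbf{Claim.} \emph{Suppose that $y_{-N}\in C$, that $W(y)>0$, and that $y$ maximizes $W$ among the paths with the same two endpoints. Then $y_0=s_0$.}
\smallskip

Since $W(y)>0$, the definition of $\Z$ puts $y_{-n}$, $y_n$ and $y_N$ in $C$. In particular $A(y)\le A(s)$. Let $d$ be the number of times $t$ with $|t|<n$ and $y_t\ne s_t$. The definition of the sets $\X_i$ gives $E(y)\le(1-\epsilon)^dE(s)$, and $E(s)>0$. Let $s'$ be an extension of $s$ from $y_{-N}$ to $y_N$. No factor of $F(s')$ is zero, so
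\begin{align*}
A(s)E(s)\,\epsilon^{4m+1}&\le W(s')\le W(y)\\
&\le A(s)E(s)\,(1-\epsilon)^d\epsilon^{-(4m+1)}.
\end{align*}
By \eqref{eq:n}, this forces $d<n$. Each of the ranges $-n<t\le0$ and $0\le t<n$ contains $n$ times. Hence $y$ meets $s$ at some times $\alpha,\beta$ with $-n<\alpha\le0\le\beta<n$.

Exchange the segments of $y$ and $s$ on $[\alpha,\beta]$, turning $y$ into $\tilde y$ and $s$ into $\tilde s$. Both paths keep their endpoints, and
\[
A(\tilde y)A(\tilde s)=A(y)A(s).
\]
By the choice of $s$ we have $A(\tilde s)\le A(s)$, so $A(\tilde y)\ge A(y)$. Also $F(\tilde y)=F(y)$. If $y_0\ne s_0$, the exchange increases the factor of $E(y)$ at time 0 and decreases none of the others. Then $W(\tilde y)>W(y)$, a contradiction. The Claim is proved.

\subsubsection{Conclusion of the proof}
Put $M=2N+1$, $r=N$ and $l=s_0$. Let $x_{1:u+N}$ end with a block from $B$, and fix $j\in S$. With $W$ formed from this block, \eqref{eq:obj} equals
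\[
\Lambda(y_{1:u-N};x_{1:u-N})\;W(y_{u-N:u+N})\;p_{y_{u+N}j}.
\]
Suppose that its maximum is positive, and let $y$ be a maximizer. Then $y_{u-N}\in C$, because $x_{u-N}\in\Z$. The two outer factors do not involve the states strictly between times $u-N$ and $u+N$. So $y_{u-N:u+N}$ satisfies the hypotheses of the Claim, and $y_u=l$. Thus every element of $B$ is a strong $l$-barrier of order $r$.

Finally, let $q$ be any extension of $s$, and renumber the coordinates of $q$ and $B$ as $1,\ldots,M$. Then $q_{M-r}=s_0=l$, and
\begin{multline}\label{eq:prob}
\P(X_{1:M}\in B,\ Y_{1:M}=q_{1:M})\\
=\pi_{q_1}\prod_{t=2}^Mp_{q_{t-1}q_t}\prod_{t=1}^MP_{q_t}(B_t).
\end{multline}
This is positive, since $q$ is admissible, $\lambda(B_t)>0$, and $f_{q_t}>0$ on $B_t$.\hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:sep}}
Take $B$, $q$ and $r$ from the preceding proof. Choose $k\ge1$ with $\mathbb P^k$ strictly positive, and put $L=(r+1)k$. There is then an admissible path $b_{0:L}$ with
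\[
b_0=1,\qquad b_k=b_{2k}=\cdots=b_{rk}=2,\qquad b_L=q_1.
\]
Replace $B$ by $\X_{b_0}\times\cdots\times\X_{b_{L-1}}\times B$, replace $q$ by $(b_{0:L-1},q)$, and replace $M$ by $L+M$. Prepending observations to a strong barrier gives a strong barrier of the same order. Moreover, $q_{M-r}$ is still $l$, and \eqref{eq:prob} is still positive.

Suppose that two blocks from the new set start at times $h$ and $h+d$, where $1\le d\le r$. For $0\le t<L-d$, the observation $x_{h+d+t}$ lies in both $\X_{b_{t+d}}$ and $\X_{b_t}$. The sets $\X_i$ are disjoint, so $b_{t+d}=b_t$. Since $kd<L$, it follows that
\[
1=b_0=b_d=b_{2d}=\cdots=b_{kd}=2,
\]
which is impossible.\hfill$\blacksquare$

\section{Conclusion}\label{sec:end}
Apart from a bounded boundary factor, the likelihood on the barrier is a product of a transition part $A$ and an emission part $E$. We choose the reference path to maximize $A$, and then choose the observations so that the same path is the only maximizer of $E$. The individual transitions of this path need not be optimal, which is why the numbers $p^*_l$ play no role.

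The argument uses this factorization in an essential way, so it does not replace the results of \cite{LS} for general pairwise Markov models. For HMMs it gives separated strong barriers of product form, which are the starting point for the regenerative theory of the Viterbi process and its application to Viterbi training \cite{AVT,LS2}.

\begin{thebibliography}{99}
\bibitem{leroux} B. G. Leroux, ``Maximum-likelihood estimation for hidden Markov models,'' \emph{Stochastic Process. Appl.}, vol. 40, pp. 127--143, 1992.

\bibitem{CR} A. Caliebe and U. R\"osler, ``Convergence of the maximum a posteriori path estimator in hidden Markov models,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, no. 7, 2002.

\bibitem{C} A. Caliebe, ``Properties of the maximum a posteriori path estimator in hidden Markov models,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 1, 2006.

\bibitem{AVT} J. Lember and A. Koloydenko, ``The adjusted Viterbi training for hidden Markov models,'' \emph{Bernoulli}, vol. 14, no. 1, pp. 180--206, 2008.

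\bibitem{LK} J. Lember and A. Koloydenko, ``A constructive proof of the existence of Viterbi processes,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 4, 2010; arXiv:0804.2138.

\bibitem{K2} J. Lember and A. Koloydenko, ``Infinite Viterbi alignments in the two state hidden Markov models,'' arXiv:0711.0928.

\bibitem{LS} J. Lember and J. Sova, ``Existence of infinite Viterbi path for pairwise Markov models,'' \emph{Stochastic Process. Appl.}, vol. 130, 2020; arXiv:1708.03799.

\bibitem{LS2} J. Lember and J. Sova, ``Regenerativity of Viterbi process for pairwise Markov models,'' \emph{J. Theoret. Probab.}, vol. 34, 2021; arXiv:2103.11821.

\bibitem{SAD} L. Shue, B. D. O. Anderson, and S. Dey, ``On steady-state properties of certain max-plus products,'' in \emph{Proc. American Control Conf.}, Philadelphia, 1998, pp. 1909--1913.

\bibitem{KSB} A. Kennedy-Cochran-Patrick, S. Sergeev, and \v{S}. Bere\v{z}n\'y, ``A bound for the rank-one transient of inhomogeneous matrix products in special case,'' \emph{Kybernetika}, vol. 55, no. 1, pp. 12--23, 2019.

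\bibitem{AHA} F. Aurenhammer, F. Hoffmann, and B. Aronov, ``Minkowski-type theorems and least-squares clustering,'' \emph{Algorithmica}, vol. 20, pp. 61--76, 1998.
\end{thebibliography}

\end{document}
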